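\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\GSpin}{\operatorname{GSpin}}
\newcommand{\GPin}{\operatorname{GPin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Ho}{\mathrm{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
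\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Multiplicity theorems for spin groups]{Ext-Multiplicity One and Sharp Multiplicity Bounds for Spin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a nonarchimedean local field of any characteristic. For standard modules $\pi$ of $\GSpin(n)$ and $\tau$ of $\GSpin(n-1)$, we prove that the spaces $\Ext^i(\pi,\tau^\vee)$ vanish for $i>0$ and have dimension at most one for $i=0$. We also prove multiplicity one for all irreducible representations of $\GSpin$ and $\GPin$. For $\GSpin$, both results hold for all Bessel models.

We then find the largest multiplicity for pairs isogenous to these, for all $n\geq 6$. For $\Spin$ and $\Pin$ it equals $[F^\times:F^{\times2}]$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $H$ is a reductive subgroup of a reductive group $G$ over a nonarchimedean local field $F$. A first question about the restriction of a representation $\pi$ of $G$ to $H$ is how large the spaces
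\[
\Hom_H(\pi,\,\tau)
\]
can be. Since the restriction is rarely semisimple, the spaces $\Ext^i_H(\pi,\tau)$ are part of the same question.

In characteristic zero, and for irreducible $\pi$ and $\tau$, the bound $\dim\Hom_H(\pi,\tau)\le1$ is due to Aizenbud, Gourevitch, Rallis and Schiffmann \cite{AGRS} for $(\OO(n),\OO(n-1))$, to Waldspurger \cite{Wal12} for $(\SO(n),\SO(n-1))$, and to Emory and Takeda \cite{ET} for
\[
(\GPin(n),\GPin(n-1))\quad\text{and}\quad(\GSpin(n),\GSpin(n-1)).
\]
The last result has been extended to Archimedean fields by Emory, Kim and Maiti \cite{EKMa}, and to Bessel models in characteristic zero by Yan \cite{Yan}. Mezer \cite{Mez} treated $\OO$ and $\SO$ in odd characteristic. The vanishing of higher Ext groups was conjectured by Prasad \cite{Pra18}. It was proved for generic representations of general linear groups by Chan and Savin \cite{CS}, for their standard modules by Chan \cite{Chan}, and for tempered representations of classical groups in characteristic zero by R.~Chen \cite{Chen}.

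In this paper the characteristic of $F$ is arbitrary, and may be two. Let $V$ be a nondegenerate quadratic space of dimension $n$, and let $W\subseteq V$ be a nondegenerate subspace of dimension $n-1$. Our first theorem is the following.

\begin{theorem}\label{thm:A}
\quad
\begin{enumerate}[(a)]
\item Let $(G,H)=(\GPin(V),\GPin(W))$ or $(\GSpin(V),\GSpin(W))$. Then $\dim\Hom_H(\pi,\tau)\le1$ for all $\pi\in\Irr(G)$ and $\tau\in\Irr(H)$.
\item Let $\pi$ and $\tau$ be standard modules of $\GSpin(V)$ and $\GSpin(W)$, on which $F^\times$ acts by $\omega$ and $\omega^{-1}$. Then
\[
\sum_{i\ge0}\dim\Ext^i_{\GSpin(W)}(\pi,\,\tau^\vee)\le1,
\]
and all terms with $i>0$ vanish. Here $\Ext$ is taken among the smooth representations on which $F^\times$ acts by $\omega$.
\end{enumerate}
\end{theorem}

For $\GSpin$ we prove both parts for Bessel models of every odd codimension (Theorems \ref{thm:irr} and \ref{thm:std}). Standard modules include the tempered representations and may be reducible. Every irreducible representation is a quotient of one, so (b) is stronger than (a) for $\GSpin$. The bound in (b) fails for general irreducible representations: the sum is $2$ for the trivial representations when $W$ is a hyperbolic plane.

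Emory and Takeda also raise the multiplicity question for $\Spin$ and $\Pin$, and report that the bound $1$ fails there. Our second theorem gives the correct bound. Assume $n\ge3$. Let $G$ be a connected reductive group with a central isogeny $\Spin(V)\to G_{\rm der}$, so that $\SO(W)$ embeds in $G_{\rm ad}$. Let $H\subseteq G$ be a connected reductive subgroup which contains the image of $\Spin(W)$ and whose image in $G_{\rm ad}$ is $\SO(W)$. Put
\[
\kappa=[\,\SO(W)(F):\text{image of }H(F)\,].
\]

\begin{theorem}\label{thm:B}
For all $\pi\in\Irr(G)$ and $\tau\in\Irr(H)$ we have
\[
\dim\Hom_H(\pi,\,\tau)\le\kappa.
\]
If $W$ is isotropic, in particular if $n\ge6$, then $\kappa$ is the supremum of these dimensions. Both assertions hold for $(\Spin(V),\Spin(W))$ and $(\Pin(V),\Pin(W))$ with $[F^\times:F^{\times2}]$ in place of $\kappa$.
\end{theorem}

Thus for $n\geq6$ the largest multiplicity for $\Spin$ and $\Pin$ is $4$ in odd residue characteristic and $2^{2+[F:\mathbb Q_2]}$ for a $2$-adic field, and the multiplicities are unbounded in characteristic two. The case $\kappa=1$ includes groups $G$ larger than $\GSpin(V)$. For example, for $n=4$ it contains Prasad's uniqueness of trilinear forms \cite{Pra90}. When $W$ is anisotropic we prove only the upper bound.

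Let us describe the proofs, which use neither the theorems on invariant distributions quoted above nor the local Langlands correspondence. The starting point is the Mackey theory of Gan, Gross and Prasad \cite[\S15]{GGP} and of M\oe glin and Waldspurger \cite[\S1]{MW}. The latter use it to pass from standard modules of $\SO(n)$ to tempered representations, and we follow them in that step. We add three ingredients.

First, removing cuspidal factors in the order of their exponents bounds any multiplicity by that of the cuspidal supports. Extremal exponents are used in related ways in \cite{Chan} and \cite{CCW}. Second, in the cuspidal case the distribution in the Gelfand--Kazhdan argument \cite{GK} is a locally integrable function, by the estimate of Ichino and Ikeda \cite{II}. Only generic double cosets then matter. Third, we show that Ext-vanishing against the discrete series follows from Ext-vanishing against all the other costandard modules (Proposition \ref{prop:criterion}).

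The paper is arranged as follows. Section 2 sets up the groups and their Bessel homology. Section 3 contains the Mackey theory, and Section 4 the cuspidal case. Parts (a) and (b) of Theorem \ref{thm:A} are proved in Sections 5 and 6, and Theorem \ref{thm:B} in Section 7.

\begin{center}Notation and Terminology\end{center}

We fix a uniformizer $\varpi$ and an additive character $\psi$ of $F$ with conductor $\mathcal O_F$. Algebraic groups are often identified with their $F$-points, but centers $Z(G)$ and quotients of algebraic groups are scheme-theoretic. Representations are smooth and complex. Induction, compact induction and Jacquet functors are normalized. A standard module is an induced representation in the Langlands quotient theorem. We refer to \cite{Ren} and \cite{Wal03} for the general theory, which holds in all characteristics.

On $\GL_r$ we put $\nu=|\det|$. The exponent $e(\rho)$ of $\rho\in\Irr(\GL_r)$ is the real number for which $\rho\nu^{-e(\rho)}$ has unitary central character. We write $\Sigma^{(j)}$ for the derivatives of Bernstein and Zelevinsky \cite{BZ77}.

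\section{The groups and their Bessel homology}

In this section we make the definitions in a form that includes characteristic two.

\subsection{Quadratic spaces}
A quadratic space $(V,q)$ has the polar form $b(v,w)=q(v+w)-q(v)-q(w)$. A vector $v$ is singular if $q(v)=0$. The space is nondegenerate if the radical of $b$ has dimension at most one and contains no nonzero singular vector. All quadratic spaces below are nondegenerate, and a \emph{hyperplane} is a nondegenerate subspace of codimension one. Witt's extension theorem holds for subspaces meeting the radical trivially, and the hyperbolic plane $\HH$ can be cancelled \cite[\S8]{EKM}.

An unordered pair $V,W$, say with $\dim V>\dim W$, is \emph{relevant} if $V\simeq\HH^d\perp V'$ and $W$ is isometric to a hyperplane of $V'$.

\begin{lemma}\label{lem:relevant}
\quad
\begin{enumerate}[(a)]
\item If $W$ is a hyperplane of $V$ and $x\in V\smallsetminus W$ is singular, then $x^\perp\cap W$ is a hyperplane of $W$ and maps isometrically onto $x^\perp/Fx$.
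\item The pair $V,W$ is relevant if and only if $\HH\perp V,W$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $x^\perp=Fx\oplus(x^\perp\cap W)$. By cancellation, (b) reduces to the statement that $V$ is a hyperplane of $W$ if and only if $W$ is a hyperplane of $\HH\perp V$. The ``if'' part follows from (a), since singular vectors span $\HH\perp V$. Conversely, let $V$ be the kernel of a linear form $\varphi$ on $W$, and put $q(w+tx)=q(w)+t\varphi(w)$ on $W\oplus Fx$. Then $x$ is singular and $x^\perp/Fx=V$, so this space is $\HH\perp V$.
\end{proof}

\subsection{The groups}
Let $C(V)$ be the Clifford algebra and $g\mapsto g^*$ its reversal. The group $\GPin(V)\subseteq C(V)^\times$ is generated by $F^\times$ and the nonsingular vectors. Its even part $\GSpin(V)$ is connected reductive, and
\[
1\longrightarrow\Gm\longrightarrow\GSpin(V)\longrightarrow\SO(V)\longrightarrow1
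\]
is exact, also on $F$-points \cite[Appendix C]{Con}. The groups $\Pin(V)$ and $\Spin(V)$ are the kernels of the Clifford norm $N$, where $N(g)=\pm gg^*$ according to the parity of $g$.

If $\dim V$ is odd, then $\GPin(V)$ has an odd central element $\zeta_V$. It is the product of an orthogonal basis or, in characteristic two, a nonzero radical vector. A nondegenerate subspace $W\subseteq V$ gives an inclusion $\GPin(W)\subseteq\GPin(V)$, and the isometries attached to $\GPin(W)$ act trivially on $V/W$.

\subsection{Parabolic subgroups}
Let $X\subseteq V$ be totally singular with basis $x_1,\dots,x_r$, and put $\xi=x_1\cdots x_r\in C(V)$. Let $P_X\subseteq\GSpin(V)$ be the stabilizer of $X$. Its unipotent radical $U_X$ is generated by the elements $1+xu$ with $x\in X$ and $u\in X^\perp$. Such an element acts by
\begin{equation}\label{eq:eichler}
v\mapsto v+b(u,v)x-b(x,v)u-q(u)b(x,v)x,
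\end{equation}
and satisfies $(1+xu)\xi=\xi$. A decomposition $V=(X\oplus X^*)\perp V_1$ gives the Levi subgroup $\GL(X)\times\GSpin(V_1)$, where $\GL(X)$ is lifted by the condition $a\xi=\xi$. With this lift, $N(a)=\det(a)^{-1}$. The projection
\[
P_X\longrightarrow\GL(X)\times\GSpin(X^\perp/X),\qquad p\mapsto(p|_X,\,p_1),
\]
is characterized by $p\xi=p_1\xi$, so it does not depend on the decomposition. The modulus character of $P_X$ is $\nu^{\dim V-r-1}$.

We write $\Sigma\rtimes\pi_1$ for the induced representation and $r_X$ for the Jacquet functor. For $\tau$ of finite length, let $\Cc(\tau)$ be the set of cuspidal supports of the irreducible $\GL(X)$-subquotients of $r_X(\tau)$, for all $X\ne0$. We call $\tau$ \emph{cuspidal} if $\Cc(\tau)$ is empty. This is the usual notion, except that no character of $\GSpin(\HH)$ is cuspidal.

Suppose $F^\times$ acts on $\tau$ by $\omega$. By the geometric lemma, each member of $\Cc(\Sigma\rtimes\tau)$ is a sum of three possibly empty multisets
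\begin{equation}\label{eq:geom}
\operatorname{supp}(A)+\operatorname{supp}\big(B^\vee\otimes(\omega^{-1}\circ\det)\big)+c,
\end{equation}
where some $A\otimes A'\otimes B$ occurs in a Jacquet module of $\Sigma$, and $c$ is empty or lies in $\Cc(\tau)$.

\subsection{Bessel homology}
Let $V,W$ be relevant with $\dim V>\dim W$. Write $V=(X\oplus X^*)\perp V'$, choose a basis $x_1,\dots,x_d$ of $X$, and identify $W$ with the kernel of a linear form $\varphi$ on $V'$. Let $U$ be generated by $U_X$ and the upper unitriangular matrices $a\in\GL(X)$. The Bessel character of $U$ is given by
\[
\psi_U(a)=\psi\Big(\sum_i a_{i,i+1}\Big),\qquad \psi_U(1+x_du)=\psi(\varphi(u))\quad(u\in V'),
\]
and it is trivial on $1+x_iu$ if $i<d$ or $u\in X$. It is fixed by $\GSpin(W)$.

Whenever we consider representations $\pi$ of $\GSpin(V)$ and $\tau$ of $\GSpin(W)$ together, we assume that $F^\times$ acts on them by inverse characters. We put
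\[
\Ho_i(\pi,\tau)=\Ho_i(\tau,\pi)=\Ho_i\big(\SO(W),\,(\pi\otimes\psi_U)_U\otimes\tau\big),\qquad m(\pi,\tau)=\dim\Ho_0(\pi,\tau),
\]
using smooth group homology. The dual of $\Ho_i(\pi,\tau)$ is $\Ext^i((\pi\otimes\psi_U)_U,\tau^\vee)$, with the convention of Theorem \ref{thm:A}. Twisting $\pi$ by $|N|^s$ and $\tau$ by $|N|^{-s}$ changes nothing, so \emph{we always assume that $F^\times$ acts by unitary characters}.

These spaces do not depend on the choices, and hence are unchanged by isometries of $V$ or $W$. Indeed, rescaling $\varphi$ amounts to rescaling the $x_i$, and up to this any two choices are conjugate under $\OO(V)$. If $\dim V$ is odd, $\OO(V)$ acts on $\GSpin(V)$ by inner automorphisms. If $\dim V$ is even, the outer class is represented by $\zeta_W$, which fixes $\psi_U$ and centralizes $\GSpin(W)$.

\subsection{Envelopes}
An \emph{envelope} of $\GSpin(V)$ is a connected reductive group that contains $\GSpin(V)$ as a closed subgroup and has the same derived group. A representation of $\GSpin(V)$ is \emph{quasi-irreducible} if it is the restriction of an irreducible representation of an envelope. We need this generality for Theorem \ref{thm:B}.

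We use the following facts.
\begin{enumerate}
\item[(R1)] If a homomorphism of connected reductive groups induces a central isogeny of derived groups, then the pullback of an irreducible representation is a finite direct sum of irreducible representations \cite{Sil,Hen}.
\item[(R2)] An irreducible admissible representation of a closed cocompact subgroup of a reductive group $G$ is a quotient of the restriction of some member of $\Irr(G)$. Indeed, the induced representation is admissible, so it has an irreducible subrepresentation.
\item[(R3)] A representation parabolically induced from an irreducible unitary supercuspidal representation with trivial stabilizer in the relative Weyl group is irreducible. This is Bruhat's criterion.
\end{enumerate}

\section{Removing a general linear factor}

In this section we compare the homology of $\Sigma\rtimes\pi_1$ with that of $\pi_1$. Let $V=\HH^r\perp V_1$ with $r\geq1$, and let $V,W$ be relevant, with either space the larger. Let $\Sigma\in\Irr(\GL_r)$ be generic, and let $\pi_1$ and $\tau$ be representations of finite length of $\GSpin(V_1)$ and $\GSpin(W)$. We say that $\Sigma$ \emph{avoids} $\tau$ if, for $0\le j<r$, no irreducible subquotient of $(\Sigma^{(j)}\nu^{1/2})^\vee$ has its cuspidal support in $\Cc(\tau)$.

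\begin{prop}\label{prop:remove}
If $\Sigma$ avoids $\tau$, then $\Ho_i(\Sigma\rtimes\pi_1,\tau)\simeq\Ho_i(\pi_1,\tau)$ for all $i$.
\end{prop}

\subsection{Codimension one}
We begin with the orbit analysis of \cite[\S1.4]{MW}, arranged so that no orthogonal complement of $W$ is needed.

\begin{lemma}\label{lem:mackey}
Proposition \ref{prop:remove} holds if $W$ is a hyperplane of $V$.
\end{lemma}
\begin{proof}
Put $H=\GSpin(W)$ and write $W=\ker\varphi$. Call a representation of $H$ negligible if it has the form $\Sigma^{(j)}\nu^{1/2}\rtimes B$, with $0\le j<r$ and $B$ any smooth representation. If the induction is from the stabilizer of $Y\subseteq W$, Shapiro's lemma identifies its homology against $\tau$ with
\[
\Ho_*\big(\GL(Y)\times\SO((Y^\perp\cap W)/Y),\ \Sigma^{(j)}\nu^{1/2}\otimes B\otimes r_Y\tau\big).
\]
This is zero. Indeed, already the $\GL(Y)$-homology vanishes, because irreducible representations with different cuspidal supports have no nonzero Ext groups.

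We realize $\Sigma\rtimes\pi_1$ on a $\GSpin(V)$-orbit of totally singular subspaces $X$. Those contained in $W$ form at most two closed $H$-orbits. Since the modulus characters for $V$ and $W$ differ by $\nu$, each of these orbits contributes a negligible quotient with $j=0$.

Now take $X\not\subseteq W$ and put $X_0=X\cap W$. Choose a dual totally singular subspace $X_0^*\subseteq W$, and write
\[
V=(X_0\oplus X_0^*)\perp V',\qquad W=(X_0\oplus X_0^*)\perp W',\qquad X=X_0\oplus Fx,
\]
with $x\in V'$ and $\varphi(x)=1$. By Lemma \ref{lem:relevant} we may identify $V_1\simeq X^\perp/X$ with $x^\perp\cap W'$.

These $X$ form a single $H$-orbit. To see this, note first that $H$ is transitive on the possible $X_0$, as $W'\neq0$. If $\dim V'=2$, only one singular line of $V'$ gives an $X$ in our $\GSpin(V)$-orbit. Suppose $\dim V'\ge3$, and let $x,x'$ be singular with $\varphi(x)=\varphi(x')=1$. Rational points are Zariski dense in the quadric of $V'$, so there is a third such vector $y$ orthogonal to neither. The reflections in $x-y$ and $y-x'$, which lie in $W'$, carry $x$ to $y$ and $y$ to $x'$.

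The stabilizer of $X$ in $H$ is
\[
S=(\GL(X_0)\times\GSpin(V_1))\ltimes U_{X_0},
\]
with $U_{X_0}$ taken in $H$. By \eqref{eq:eichler}, the only thing to check is that an element $h\in\GSpin(W')$ fixing $x$ lies in $\GSpin(V_1)$. After multiplying $h$ by an element of $\GSpin(V_1)$, we may assume $h\in U_{Fx}$. Then $h=1+xu$ with $u\in V_1$, and $h\in C(W')$ forces $u=0$.

The projection of $P_X$ maps $S$ onto $Q\times\GSpin(V_1)$, where $Q\subseteq\GL(X)$ is the mirabolic subgroup fixing $\varphi|_X$. The modulus character of $P_X$ restricts to that of $S$, because integration of densities on the flag variety restricts to the open orbit. So this orbit contributes $\ind_S^H(\Sigma|_Q\otimes\pi_1)$.

By \cite[3.5]{BZ77}, $\Sigma|_Q$ has a filtration with quotients
\[
\ind_{\GL_{r-j}\ltimes U_j}^{Q}(\Sigma^{(j)}\nu^{1/2}\otimes\psi_j),\qquad1\le j\le r.
\]
Here $U_j$ is the unipotent radical of type $(r-j,1,\dots,1)$, and $\psi_j(u)=\psi(\sum_{i>r-j}u_{i,i+1})$. By induction in stages, the terms with $j<r$ give negligible representations of $H$. Since $\dim\Sigma^{(r)}=1$, the last term gives $\ind_{\GSpin(V_1)\ltimes U}^H(\pi_1\otimes\psi_U)$. By \eqref{eq:eichler}, $(U,\psi_U)$ is the Bessel datum of the pair $W,V_1$ attached to the linear form $b(\cdot,x)$ on $W'$. By Shapiro's lemma, the homology of this term against $\tau$ is $\Ho_*(\tau,\pi_1)$.
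\end{proof}

\subsection{General case}
Suppose finitely many representations of finite length are given. Let $\Gamma\subseteq\C^\times$ be generated by $-1$, by $|\varpi|^{1/2}$, and by the values at $\varpi$ of the characters of $F^\times$ that occur in their cuspidal supports or as their central characters. We call unitary characters $\chi_1,\chi_2,\dots$ of $F^\times$ \emph{independent} if the $\chi_i(\varpi)$ are multiplicatively independent modulo $\Gamma$. Infinite independent sequences exist because $\Gamma$ is countable.

\begin{proof}[Proof of Proposition \ref{prop:remove}]
Put $\pi=\Sigma\rtimes\pi_1$. Choose independent characters $\chi_1,\chi'_1,\chi_2,\chi_2',\dots$, and set
\[
\pi^{[a]}=\chi_a\times\dots\times\chi_1\rtimes\pi,\qquad\tau^{[b]}=\chi'_b\times\dots\times\chi'_1\rtimes\tau.
\]
Define $\pi_1^{[a]}$ in the same way. A product of distinct $\chi_i$'s is irreducible and generic, and it avoids $\tau^{[b]}$ by \eqref{eq:geom}. The same holds with the two sides exchanged.

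Apply Lemma \ref{lem:mackey} once to enlarge the smaller space until its dimension exceeds that of the other by one. Then apply it repeatedly, adding one character to each side in turn. We get
\begin{equation}\label{eq:pad}
\Ho_*(\pi,\tau)\simeq\Ho_*(\pi^{[a]},\tau^{[b]})
\end{equation}
for all large $a,b$ for which the two dimensions differ by one.

Choose such $a,b$ with the first space the larger. We have $\pi^{[a]}\simeq\Sigma\rtimes\pi_1^{[a]}$, since $\chi_i\times\Sigma\simeq\Sigma\times\chi_i$. Also $\Sigma$ avoids $\tau^{[b]}$ by \eqref{eq:geom}. So Lemma \ref{lem:mackey} identifies \eqref{eq:pad} with $\Ho_*(\pi_1^{[a]},\tau^{[b]})$. Enlarging this pair by the remaining characters, we reach $\Ho_*(\pi_1^{[a']},\tau^{[b']})$ with $a',b'$ large and dimensions differing by one. This is $\Ho_*(\pi_1,\tau)$, by \eqref{eq:pad} for $\pi_1$.
\end{proof}

\section{The cuspidal case}

In this section we prove multiplicity one for cuspidal quasi-irreducible representations. In the first two subsections, $W=\ker\varphi$ is a hyperplane of $V$, with $\dim V\ge3$, and $G$ and $G'$ are envelopes of $\GSpin(V)$ and $H=\GSpin(W)$. We embed $H$ diagonally in $\Gc=G\times G'$.

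\subsection{An involution}
Put $k=[\dim V/2]$. Over $\bar F$, a maximal torus $T$ of $\GSpin(V)$ is the product of the groups $C^+(\HH_i)^\times$, for mutually orthogonal hyperbolic planes $\HH_1,\dots,\HH_k$. Let $w_i\in\HH_i$ be nonsingular. Reversal and conjugation by $w_i$ induce the same involution of $C^+(\HH_i)$, and the other $w_j$ centralize this algebra. Hence
\begin{equation}\label{eq:torus}
u\,t^*u^{-1}=t\qquad(t\in T),\quad\text{where }u=w_1\cdots w_k.
\end{equation}

Fix a nonsingular $w\in W$. By \eqref{eq:torus}, the map $x\mapsto w^kx^*w^{-k}$ is the identity on $Z(\GSpin(V))$. It is also the identity on $Z(H)$: the same argument applies if $\dim W=2k$, and $Z(H)=\Gm$ otherwise. Now $G=(Z(G)\times\GSpin(V))/Z(\GSpin(V))$, and similarly for $G'$. Therefore
\[
\sigma(zx)=z\,w^kx^*w^{-k}\qquad(z\text{ central})
\]
defines anti-involutions of $G$ and $G'$ over $F$. We obtain an anti-involution $\sigma$ of $\Gc$ that preserves $H$.

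\begin{lemma}\label{lem:generic}
We have $\sigma(\gamma)\in H(F)\gamma H(F)$ for almost all $\gamma\in\Gc(F)$.
\end{lemma}
\begin{proof}
We first work over $\bar F$. Call $g\in G$ good if its centralizer scheme is a maximal torus $Z(G)T$ and none of the $2k$ singular lines in the planes $\HH_i$ of $T$ lies in $W$. The translates of a singular line span $V$, so the good elements contain a dense open set.

Let $g$ be good. Then $\varphi$ is nonzero on each of these lines, so its stabilizer scheme in $T/\Gm$ is trivial. Since $H$ fixes $\varphi$, the centralizer scheme of $g$ in $H$ is $\Gm$. Moreover, $W\cap\HH_i$ is spanned by a nonsingular vector $w_i$. By \eqref{eq:torus}, the element $w_1\cdots w_kw^{-k}\in H$ conjugates $\sigma(g)$ to $g$.

Consider the elements $\gamma=(g,z)h$ with $g$ good, $z\in Z(G')$ and $h\in H$. They contain a dense open subset of $\Gc$, and hence almost all of $\Gc(F)$. Let $(H\times H)/\Gm$ act on $\Gc$ by left and right translation. By the preceding paragraph, such a $\gamma$ has trivial stabilizer scheme, and $\sigma(\gamma)$ lies in its orbit. If $\gamma$ is rational, the transporter from $\gamma$ to $\sigma(\gamma)$ is therefore a single rational point. This point lifts to $H(F)\times H(F)$ by Hilbert's Theorem 90.
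\end{proof}

\subsection{The Gelfand--Kazhdan argument}

\begin{prop}\label{prop:GK}
Let $\pi\in\Irr(G)$ be tempered, and let $\tau\in\Irr(G')$ be unitary with $\tau|_H$ cuspidal. Then $m(\pi,\tau)\le1$.
\end{prop}
\begin{proof}
Put $\Pi=\pi\otimes\tau$ and $\bar H=H/F^\times$. The matrix coefficients of $\tau|_H$ have compact support modulo $F^\times$, so we can define
\[
\ell_y(x)=\int_{\bar H}\langle\Pi(h)x,y\rangle\,dh\qquad(x,y\in\Pi).
\]
This Hermitian form factors through the coinvariants $\Pi_H$, where it is positive definite. Indeed, $\tau|_H$ is a finite sum of irreducible cuspidal representations $\tau_i$. The $\tau_i^\vee$-isotypic parts of $\pi|_H$ split off, and the rest contributes nothing to $\Pi_H$. On the isotypic parts the assertion is Schur orthogonality. It thus suffices to show that the nonzero $\ell_y$ are proportional.

Fix $y_0$ with $\ell_{y_0}\ne0$. For $f\in C_c^\infty(\Gc)$ put
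\[
A(f)=\int_{\bar H}\Pi(f)\Pi(h)y_0\,dh\in\Pi,\qquad J_y(f)=\ell_y(A(f)).
\]
The integrand has compact support by cuspidality. The map $A$ is nonzero and left equivariant, hence surjective. We have
\begin{equation}\label{eq:J}
J_y(f)=\int_{\bar H}\int_{\bar H}\int_{\Gc}f(\gamma)\langle\Pi(h_1\gamma h_2)y_0,y\rangle\,d\gamma\,dh_2\,dh_1.
\end{equation}

We claim that \eqref{eq:J} converges absolutely. The coefficient is bounded by a multiple of Harish-Chandra's function $\Xi$ of $\Gc$ \cite{CHH}. Also $\int_K\Xi(\gamma_1k\gamma_2)\,dk=\Xi(\gamma_1)\Xi(\gamma_2)$ for the special maximal compact subgroup $K$ defining $\Xi$ \cite[II.1]{Wal03}. So it is enough to show that $\Xi$ is integrable on $\bar H$.

This is the estimate of \cite[Proposition 1.1]{II}, whose proof does not depend on the characteristic. Namely, let $a=(t_1,\dots,t_s)$ lie in a maximal split torus of $\SO(W)$. Let $\delta_W(a)$ and $\delta_V(a)$ be the products of $\max(1,|\alpha(a)|)$ over the weights $\alpha$ in the Lie algebras of $\SO(W)$ and $\SO(V)$. The Cartan double coset of $a$ has volume $O(\delta_W(a))$, and $\Xi(a)$ is at most $(\delta_V\delta_W)(a)^{-1/2}$ times a polynomial in the valuations of the $t_i$. Since
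\[
\delta_V(a)/\delta_W(a)=\prod_i\max(|t_i|,|t_i|^{-1}),
\]
the sum over double cosets converges.

By Fubini's theorem, $J_y$ is given by a locally integrable $H$-biinvariant function. By Lemma \ref{lem:generic} it is fixed by $\sigma$. Hence $J_y(f*f')=J_y(f'^\sigma*f^\sigma)$, that is,
\[
\ell_y(\Pi(f)A(f'))=\ell_y(\Pi(f'^\sigma)A(f^\sigma)).
\]
If $\ell_y\ne0$, it follows that $\ell_y\circ\Pi(f)=0$ if and only if $A(f^\sigma)=0$. So the surjections $f\mapsto\ell_y\circ\Pi(f)$ onto $\Pi^\vee$ all have the same kernel. They are proportional by Schur's lemma, and so are the $\ell_y$.
\end{proof}

\subsection{Cuspidal pairs}

\begin{prop}\label{prop:cusp}
Let $V,W$ be relevant, and let $\pi,\tau$ be cuspidal and quasi-irreducible. Then $m(\pi,\tau)\le1$.
\end{prop}
\begin{proof}
We may assume $\dim V=\dim W+2r-1$ with $r\ge1$. We may also assume $\dim V\ge3$, since otherwise $\pi$ and $\tau$ are characters. Neither space is $\HH$, so neither special orthogonal group has a nontrivial positive character. After twisting by positive characters of the envelopes, we may therefore regard $\pi$ and $\tau$ as restrictions of unitary irreducible representations. Let $G_0$ be the envelope used for $\tau$.

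By Lemma \ref{lem:relevant}, $V$ is a hyperplane of $V^+=\HH^r\perp W$. Take independent characters $\chi_i$ and put $\tau^+=\chi_1\times\dots\times\chi_r\rtimes\tau$. Then $m(\pi,\tau)=m(\tau^+,\pi)$ by Lemma \ref{lem:mackey}. By Proposition \ref{prop:GK}, it remains to extend $\tau^+$ to an irreducible tempered representation of an envelope.

Put $L=\Gm^r\times\GSpin(W)$, $L_0=\Gm^r\times G_0$ and $Z=Z(\GSpin(V^+))$, so that $Z\subseteq Z(L)\subseteq Z(L_0)$. Embedding $Z$ antidiagonally, define
\[
G=(Z(L_0)\times\GSpin(V^+))/Z,\qquad M=(Z(L_0)\times L)/Z.
\]
Multiplication maps $M$ onto $L_0$ with kernel $Z(L)/Z$. This kernel is the center of a Levi subgroup of an adjoint group, so it is an induced torus. Hence $M$ is smooth and connected, and $M(F)\to L_0(F)$ is surjective. It follows that $G/\GSpin(V^+)=M/L$ is a torus, so $G$ is an envelope with Levi subgroup $M$.

Pull back $\chi_1\otimes\dots\otimes\chi_r\otimes\tau$ from $L_0$ to $M$, and induce it to $G$. The result is tempered and restricts to $\tau^+$. It is irreducible by (R3), since the relative Weyl group acts faithfully by signed permutations and the $\chi_i$ are independent.
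\end{proof}

\section{Reduction to the cuspidal case}

In this section we prove Theorem \ref{thm:A}(a). For $\GSpin$ we prove the following stronger form.

\begin{theorem}\label{thm:irr}
Let $V,W$ be relevant, and let $\pi$ and $\tau$ be quasi-irreducible representations of $\GSpin(V)$ and $\GSpin(W)$. Then $m(\pi,\tau)\le1$.
\end{theorem}
\begin{proof}
We argue by induction on $\dim V+\dim W$. If both representations are cuspidal, we apply Proposition \ref{prop:cusp}. Otherwise there are supercuspidal representations $\rho$ of general linear groups with $\{\rho\}\in\Cc(\pi)\cup\Cc(\tau)$. Choose one with $e(\rho)$ minimal. By symmetry, we may assume that $\rho$ occurs in $r_X(\pi)$.

Write $V=(X\oplus X^*)\perp V_1$, and regard $\pi$ as an irreducible representation of an envelope $G$. Let $M$ be the Levi subgroup of $G$ corresponding to $\GL(X)\times\GSpin(V_1)$. Let $M_1$ be the product of $\GSpin(V_1)$ and the maximal central torus of $M$. It is an envelope of $\GSpin(V_1)$, it commutes with $\GL(X)$, and $M/M_1=\PGL(X)$. Thus $M(F)=\GL(X)M_1(F)$.

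The part of $r_X(\pi)$ on which $\GL(X)$ has cuspidal support $\{\rho\}$ is a direct summand. So $r_X(\pi)$ has an irreducible $M$-submodule $\rho\otimes\pi_1$, with $\pi_1\in\Irr(M_1)$. By second adjointness, $\pi$ is a quotient of the representation induced from this submodule along the opposite parabolic subgroup. Since $G$ and $\GSpin(V)$ have the same flag varieties, restriction gives a surjection
\[
\rho'\rtimes\pi_1\longrightarrow\pi,
\]
where $\rho'$ is a supercuspidal representation of $\GL(X^*)$. The lifts of $\GL(X)$ and $\GL(X^*)$ differ by a homomorphism into $F^\times$, which acts unitarily. Hence $e(\rho')=-e(\rho)$.

The derivatives $\rho'^{(j)}$ vanish for $0<j<\dim X$, and $(\rho'\nu^{1/2})^\vee$ is supercuspidal of exponent $e(\rho)-\frac12$. By the minimality of $e(\rho)$, the representation $\rho'$ avoids $\tau$. Proposition \ref{prop:remove} and the induction hypothesis give
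\[
m(\pi,\tau)\le m(\rho'\rtimes\pi_1,\tau)=m(\pi_1,\tau)\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(a)]
Only $\GPin$ remains, and we may assume $W\ne0$. One of $V,W$ has odd dimension. Because of the central element $\zeta$, its representation stays irreducible on $\GSpin$. If the other representation does too, Theorem \ref{thm:irr} applies directly. If not, it is induced from an irreducible representation $\pi_0$ or $\tau_0$ of $\GSpin$. Since $\GPin(W)$ contains odd elements, Frobenius reciprocity identifies $\Hom_{\GPin(W)}(\pi,\tau)$ with $\Hom_{\GSpin(W)}(\pi_0,\tau)$ or $\Hom_{\GSpin(W)}(\pi,\tau_0)$. Theorem \ref{thm:irr} applies again.
\end{proof}

\section{Standard modules}

In this section we prove Theorem \ref{thm:A}(b). Mackey theory reduces it to the discrete series, for which we need a separate argument.

\subsection{A vanishing criterion}
Let $H=\GSpin(W)$ with $W\not\simeq\HH$. For $H$ and its Levi subgroups we work with representations on which $F^\times$ acts by a fixed unitary character. The corank of a Levi subgroup $L$ is the split rank of the center of $L/\Gm$. We use two known results.
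\begin{enumerate}
\item[(E1)] (Schneider--Stuhler \cite[III.3]{SS}.) Suppose the cuspidal support of $\tau\in\Irr(H)$ lies on a Levi subgroup of corank $D$. Then $\Ext^i(\tau,-)$ and $\Ext^i(-,\tau)$ vanish for $i>D$. Moreover, $\Ext^D(\tau,\hat\tau)\ne0$ for some irreducible $\hat\tau$ with the same cuspidal support.
\item[(E2)] (Meyer \cite{Mey}; see also \cite{OS}.) Let $L$ have corank $c$. Let $\delta\in\Irr(L)$ be square-integrable and $T\in\Irr(L)$ tempered. Then $\Ext^i_L(\delta,T)$ is $\bigwedge^i\C^c$ if $T\simeq\delta$, and is zero otherwise.
\end{enumerate}

Fix a Weyl-invariant Euclidean norm on the real unramified characters of a minimal Levi subgroup that are trivial on $F^\times$. A dominant such character $\lambda$ determines a standard parabolic subgroup $P_\lambda$ with Levi subgroup $L_\lambda$. A representation $T$ of $L_\lambda$ of finite length is \emph{$\lambda$-tempered} if its irreducible subquotients are twists by $\lambda$ of tempered representations. Put
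\[
\Delta_\lambda(T)=\Ind_{P_\lambda}^HT,\qquad\nabla_\lambda(T)=\Ind_{\bar P_\lambda}^HT.
\]
For irreducible $\lambda$-tempered $T$, these are the standard and the costandard modules. The costandard modules are the contragredients of the standard ones. Each irreducible representation is the socle of a unique costandard module, and we call the corresponding $\lambda$ its Langlands exponent.

On representations of finite length, let $R_\lambda$ be the summand of the Jacquet functor $r_{\bar P_\lambda}$ with real central exponent $\lambda$. For $\mu$-tempered $T$ we have
\begin{equation}\label{eq:langlands}
R_\lambda\nabla_\mu(T)=\begin{cases}T&\text{if }\mu=\lambda,\\0&\text{if }\mu\ne\lambda\text{ and }|\mu|\le|\lambda|,\end{cases}
\end{equation}
where the first equality is given by evaluation at $1$. Indeed, by Casselman's criterion, a real exponent $\xi$ in the term of the geometric lemma indexed by $w$ satisfies $\langle\xi,\lambda\rangle\le\langle w\mu,\lambda\rangle$. So $\xi=\lambda$ and $|\mu|\le|\lambda|$ force $w\mu=\lambda$. Then $\mu=\lambda$, and $w$ lies in the Weyl group of $L_\lambda$.

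An irreducible representation with Langlands exponent $\lambda$ is not killed by $R_\lambda$. Hence each constituent of $\nabla_\mu(T)$ has Langlands exponent equal to $\mu$ or of smaller norm. Also
\begin{equation}\label{eq:orth}
\Ext^*(\Delta_\lambda(T),\nabla_\mu(T'))=0\qquad(\lambda\ne\mu)
\end{equation}
for $\lambda$-tempered $T$ and $\mu$-tempered $T'$. This follows from \eqref{eq:langlands} by second adjointness if $|\mu|\le|\lambda|$. Otherwise it follows by Frobenius reciprocity, since $\Delta_\lambda(T)$ and $\nabla_\lambda(T)$ have the same constituents.

\begin{prop}\label{prop:criterion}
Let $M$ be any smooth representation of $H$. Suppose that $\Ext^i(M,\nabla)=0$ for all $i>0$ and all costandard modules $\nabla$ that are not square-integrable. Then the same holds for the square-integrable ones.
\end{prop}
\begin{proof}
Suppose not. By (E1), there is a largest $d\ge1$ such that $\Ext^d(M,\tau)\ne0$ for some square-integrable $\tau$. Take $D$ and $\hat\tau$ as in (E1). We will show that $\Ext^{D+d}(M,\hat\tau)\ne0$, contrary to (E1).

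We first break $\hat\tau$ into costandard pieces, as one does in a highest weight category. Let $C$ be a bounded complex of representations of finite length. Suppose $\lambda\ne0$ has maximal norm among the Langlands exponents in its cohomology. By \eqref{eq:langlands}, $C_\lambda=R_\lambda C$ has $\lambda$-tempered cohomology, and the adjunction map $C\to\nabla_\lambda(C_\lambda)$ becomes a quasi-isomorphism under $R_\lambda$. Its shifted mapping cone gives a triangle
\begin{equation}\label{eq:triangle}
C'\longrightarrow C\longrightarrow\nabla_\lambda(C_\lambda)\longrightarrow C'[1].
\end{equation}
The exponent $\lambda$ does not occur in the cohomology of $C'$, and any new exponents have smaller norm.

Start with $C=\hat\tau$ and repeat this step. Each $\lambda$ is used at most once. The process stops, because only finitely many irreducible representations share the cuspidal support of $\tau$. We are left with a complex $C_0=\nabla_0(C_0)$ with tempered cohomology. By \eqref{eq:orth}, \eqref{eq:langlands} and second adjointness,
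\begin{equation}\label{eq:detect}
\Ext^i(\Delta_\lambda(T),\hat\tau)\simeq\Ext^i_{L_\lambda}(T,C_\lambda)
\end{equation}
for each of the $\lambda$ used, including $\lambda=0$, and each $\lambda$-tempered $T$.

Next we bound the top degree $j$ in which $C_\lambda$ has cohomology. An irreducible quotient of $\Ho^j(C_\lambda)$ embeds in $\Ind_{\bar Q}^{L_\lambda}\delta$. Here $\delta$ is the twist by $\lambda$ of a square-integrable representation of a Levi subgroup $L$, say of corank $c$. Thus $\delta$ is a quotient of $r_{\bar Q}\Ho^j(C_\lambda)$. In a Jacquet module of a tempered representation, the constituents with unitary central character are tempered \cite[III.3]{Wal03}. So (E2) shows that $\Ext^p_L(\delta,r_{\bar Q}\Ho^q(C_\lambda))$ vanishes for $p>c$ and is nonzero for $(p,q)=(c,j)$. This corner term survives in the hypercohomology spectral sequence. By second adjointness and \eqref{eq:detect} with $T=\Ind_Q^{L_\lambda}\delta$, we get $\Ext^{j+c}(\Delta_\lambda(T),\hat\tau)\neq0$. Hence $j+c\le D$ by (E1). In particular,
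\[
j\le D\quad\text{if }\lambda=0,\qquad j\le D-1\quad\text{if }\lambda\ne0.
\]

The hypothesis on $M$ now gives $\Ext^i(M,\nabla_\lambda(C_\lambda))=0$ for $i\ge D$ and $\lambda\ne0$. Since $d\ge1$, the triangles \eqref{eq:triangle} give the first isomorphism in
\[
\Ext^{D+d}(M,\hat\tau)\simeq\Ext^{D+d}(M,C_0)\simeq\Ext^d(M,\Ho^D(C_0)).
\]
The second holds because $\Ext^i(M,-)$ vanishes on tempered representations for $i>d$.

Finally, \eqref{eq:detect} and (E2) give $\Hom(\tau,\Ho^D(C_0))\simeq\Ext^D(\tau,\hat\tau)\ne0$. By (E2) applied to contragredients, $\tau$ is then a direct summand of $\Ho^D(C_0)$. So the last group in the display is nonzero.
\end{proof}

\subsection{End of proof}
Theorem \ref{thm:A}(b) is the codimension one case of the following.

\begin{theorem}\label{thm:std}
Let $V,W$ be relevant, and let $\pi$ and $\tau$ be standard modules of $\GSpin(V)$ and $\GSpin(W)$. Then $m(\pi,\tau)\le1$, and $\Ho_i(\pi,\tau)=0$ for $i>0$.
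\end{theorem}
\begin{proof}
We argue by induction on $\dim V+\dim W$. A standard module is a direct summand of some
\[
\delta_1\times\dots\times\delta_a\rtimes\pi_0,\qquad e(\delta_1)\ge\dots\ge e(\delta_a)\ge0,
\]
where the $\delta_i$ are essentially square-integrable and $\pi_0$ is irreducible and square-integrable modulo $F^\times$. It suffices to prove the theorem for $\pi$ and $\tau$ of this form.

Suppose there is a factor $\delta_i$ on at least one side. By symmetry, we may assume that $\pi=\delta_1\rtimes\pi_1$, and that $s=e(\delta_1)$ is the largest exponent of a factor on either side. A nonzero derivative $\delta_1^{(j)}$, other than the last, is irreducible of exponent at least $s$ \cite[9.6]{Zel}. So $(\delta_1^{(j)}\nu^{1/2})^\vee$ has exponent at most $-s-\frac12$. On the other hand, \eqref{eq:geom} and Casselman's criterion show that a representation with cuspidal support in $\Cc(\tau)$ has exponent at least $-s$. Thus $\delta_1$ avoids $\tau$. Proposition \ref{prop:remove} gives $\Ho_*(\pi,\tau)\simeq\Ho_*(\pi_1,\tau)$, and the induction hypothesis applies.

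It remains to treat square-integrable $\pi$ and $\tau$, say with $\dim V>\dim W$. Then $W\not\simeq\HH$, and $m(\pi,\tau)\le1$ by Theorem \ref{thm:irr}. By the preceding paragraph, $M=(\pi\otimes\psi_U)_U$ satisfies the hypothesis of Proposition \ref{prop:criterion}. Hence $\Ext^i(M,\tau^\vee)=0$ for $i>0$.
\end{proof}

\section{Spin and Pin cases}

In this section we prove Theorem \ref{thm:B}. As in the work of Anandavardhanan and Prasad on $\mathrm{SL}_2$ \cite{AP}, higher multiplicities arise from character twists. The image of $\Spin(W)(F)$ in $\SO(W)(F)$ is the kernel of the spinor norm. So for $\Spin$ we have $\kappa\le[F^\times:F^{\times2}]$, with equality if $W$ is isotropic. We use that the image of the $F$-points under a homomorphism of algebraic groups is closed \cite[Appendix]{BZ76}.

\subsection{The upper bound}
We may assume $\kappa<\infty$. Replace $G$ by a $z$-extension and $H$ by its inverse image. This does not change $\kappa$, and now $G_{\rm der}=\Spin(V)$. Let $\mu_2$ be the kernel of $\Spin(V)\to\SO(V)$. Then $G^\sharp=(\Gm\times G)/\mu_2$ is an envelope of $\GSpin(V)$. Extend $\pi$ to the cocompact subgroup $F^\times G(F)$. By (R2), it is a quotient of some $\pi^\sharp\in\Irr(G^\sharp)$.

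Put $Z=Z(G^\sharp)(F)$. The inverse image of $\SO(W)(F)$ in $G^\sharp(F)$ is $H^\sharp=Z\cdot\GSpin(W)(F)$, and $ZH(F)$ is an open normal subgroup of it of index $\kappa$. If $\Hom_H(\pi,\tau)\ne0$, then $\tau$ extends to $ZH(F)$ by the central character of $\pi^\sharp$, and
\[
\Hom_H(\pi,\tau)\subseteq\Hom_{ZH}(\pi^\sharp,\tau)=\Hom_{H^\sharp}(\pi^\sharp,\Ind_{ZH}^{H^\sharp}\tau).
\]
The induced representation has length at most $\kappa$, and its constituents stay irreducible on $\GSpin(W)$. Theorem \ref{thm:irr} now gives the bound. For $\Pin$ we argue in the same way, with $\GPin(V)$, $\GPin(W)$ and $F^\times$ in place of $G^\sharp$, $H^\sharp$ and $Z$, and use Theorem \ref{thm:A}(a).

\subsection{Anisotropic kernels}

\begin{lemma}\label{lem:compact}
Let $W_0$ be a hyperplane of an anisotropic space $V_0$, and let $\Xc$ be a finite group of characters of $\SO(W_0)$. There are $\pi_0\in\Irr(\SO(V_0))$ and $\tau_0\in\Irr(\SO(W_0))$ such that $m(\pi_0,\tau_0\otimes\eta)\ne0$ for all $\eta\in\Xc$.

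If $\operatorname{char}F\ne2$ and $W_0\ne0$, the representation attached to the even-dimensional space can be chosen not invariant under the full orthogonal group.
\end{lemma}
\begin{proof}
Put $G_0=\SO(V_0)$ and $H_0=\SO(W_0)$. If $\dim V_0\le2$, then $H_0$ is trivial. We take $\pi_0$ to be a character, with $\pi_0^2\neq1$ if $\dim V_0=2$.

Otherwise $\dim V_0$ is $3$ or $4$. Let $B$ be the quaternion division algebra and $\mathfrak g$ the Lie algebra of $G_0$. We first find $\beta\in\mathfrak g^*$ with trivial stabilizer in $H_0$.

In dimension $3$ we have $G_0=B^\times/F^\times$ and $H_0=E^\times/F^\times$ for a quadratic subfield $E$, and $\mathfrak g^*$ consists of the elements of trace zero. Any such element outside $E$ will do.

In dimension $4$ we have $G_0=\{(a,a')\in B^\times\times B^\times:\Nrd a=\Nrd a'\}/F^\times$, with $H_0$ the diagonal, and
\[
\mathfrak g^*=\{(\beta_1,\beta_2):\trd\beta_1+\trd\beta_2=0\}/F(1,-1).
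\]
Take $\beta_1,\beta_2$ of trace zero, not commuting, and of different reduced norms. If $h\in B^\times$ fixes the class $\beta$ of this pair, then $h\beta_ih^{-1}=\beta_i\pm t$ with $t\in F$. Taking reduced norms gives $t=0$, so $h$ is central.

Choose an $\OO(V_0)$-stable lattice in $V_0$. It defines congruence subgroups $K_l\subseteq G_0$ and a lattice $\mathfrak l\subseteq\mathfrak g$. Scale $\beta$ to be integral on $\mathfrak l$. For each $j$ and all sufficiently large $l$, the map $g\mapsto\varpi^{-l}(g-1)$ induces an equivariant surjective homomorphism $K_l\to\mathfrak l/\varpi^j\mathfrak l$. Let $\theta$ be the pullback to $K_l$ of $\psi\circ\varpi^{-j}\beta$. By compactness, its stabilizer $H_\theta\subseteq H_0$ lies in any prescribed open subgroup once $j$ is large. In particular, we can make $\Xc$ trivial on $H_\theta$.

Let $\pi_0\in\Irr(G_0)$ contain $\theta$. Then $\pi_0|_{H_0}$ contains the representation induced from $H_\theta$ by the $\theta$-eigenspace. This induced representation is invariant under twisting by every character trivial on $H_\theta$. We take $\tau_0^\vee$ to be one of its constituents.

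It remains to prove the last assertion. In dimension $3$, make $H_\theta$ so small that $H_0/H_\theta$ has exponent greater than $2$. Then we can take $\tau_0^2\ne1$. In dimension $4$, the outer automorphism exchanges $\beta_1$ and $\beta_2$, so it moves the $G_0$-orbit of $\beta$. For large $j$ it moves the orbit of $\theta$ as well, and hence it does not fix $\pi_0$.
\end{proof}

\subsection{Sharpness}
Assume that $W$ is isotropic. Let $\Xc$ be a finite group of characters of $\SO(W)$ trivial on the image of $H(F)$. We can take $|\Xc|=\kappa$ if $\kappa$ is finite, and $|\Xc|$ arbitrarily large otherwise. The members of $\Xc$ are quadratic characters of the spinor norm.

The anisotropic kernels $V_0$ and $W_0$ form a relevant pair, so one is a hyperplane of the other. Lemma \ref{lem:compact} gives $\pi_0$ and $\tau_0$ with $m(\pi_0,\tau_0\otimes\eta)\ne0$ for all $\eta\in\Xc$. Using independent characters, form the representations
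\[
\pi=\chi_1\times\dots\times\chi_a\rtimes\pi_0,\qquad\tau=\chi'_1\times\dots\times\chi'_b\rtimes\tau_0
\]
of $\SO(V)$ and $\SO(W)$. Here $a,b\ge1$, and we choose $\chi_1(-1)$ so that $\pi$ has trivial central character. By Proposition \ref{prop:remove}, $m(\pi,\tau\otimes\eta)\ne0$ for all $\eta\in\Xc$. The corresponding functionals are linearly independent, so
\begin{equation}\label{eq:lower}
\dim\Hom_{H(F)}(\pi,\tau^\vee)\ge|\Xc|.
\end{equation}

The restriction of $\pi$ to $\Spin(V)$ is induced from the Levi subgroup $\{(t_1,\dots,t_a,g):N(g)=t_1\cdots t_a\}$. As $a\ge1$, this subgroup maps onto $\GSpin(V_0)(F)$, so the inducing representation stays irreducible. By (R3), $\pi$ is irreducible on $\Spin(V)$. Likewise $\tau$ is irreducible on $\Spin(W)$, and hence on $H$.

By (R2), $\pi$ is a quotient of an irreducible representation of $G_{\rm ad}(F)$. By (R1), the pullback of the latter to $G(F)$ is a sum of irreducible representations. One summand $\pi'$ maps nontrivially to $\pi$. This map is equivariant for $\Spin(V)$ and for $H$, so it is surjective, and \eqref{eq:lower} holds for $\pi'$. This proves sharpness for $(G,H)$, and in particular for $\Spin$.

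Finally we treat $\Pin$. In characteristic two the multiplicities for $\Spin$ are unbounded. So are those for $\Pin$, which contains $\Spin$ with index two.

Suppose $\operatorname{char}F\ne2$. Let $\Xc$ consist of all the quadratic characters, and choose $\pi_0,\tau_0$ as in the last part of Lemma \ref{lem:compact}. Let $\upsilon$ be whichever of $\pi,\tau$ belongs to the even-dimensional space, and let $c$ denote the outer automorphism. If the restriction of $\upsilon$ to $\Spin$ were invariant under $\Pin$, we would have $\upsilon^c\simeq\upsilon\otimes\eta$ for a quadratic character $\eta$ of the spinor norm. Compare cuspidal supports, using independence. If the anisotropic kernel is nonzero, we get $\eta=1$ and $\upsilon_0^c\simeq\upsilon_0$, which we have excluded. If it is zero, $c$ inverts an odd number of the characters, which no element of the Weyl group does.

Therefore $\upsilon$ induces irreducibly from $\Spin$ to $\Pin$. The representation attached to the odd-dimensional space extends to $\GPin$, and hence to $\Pin$. By Frobenius reciprocity, the resulting pair has the multiplicity in \eqref{eq:lower}, which is $[F^\times:F^{\times2}]$. This completes the proof of Theorem \ref{thm:B}.

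\end{document}
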